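\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\ppa}{\mbox{\normalfont PPA}}
\newcommand{\ppad}{\mbox{\normalfont PPAD}}
\newcommand{\ch}{\textup{\textsc{Consensus-halving}}}
\newcommand{\stucker}{\textup{\textsc{Strong Tucker}}}
\newcommand{\sch}{\ensuremath{\mathrm{CH}_{<1/3}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Complexity of Consensus Halving at the Threshold:\\ Three Blocks Are Necessary and Sufficient}
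\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Filos-Ratsikas and Goldberg showed that \ch\ is PPA-complete at inverse-polynomial precision. Liu, Xing and Yan recently extended this to the best possible precision, discrepancy strictly below $1/3$. They used five value-blocks per agent, and asked whether three or four are enough. We prove that the problem is PPA-complete with three blocks, and belongs to PPAD with two. Both results are cases of a dichotomy. Restrict in any way the lists of values that an agent may have for the connected components of its support. If some permitted list splits into three groups of equal value, the problem is PPA-complete; otherwise it is in PPAD. We also show that two blocks give PPA-completeness at every constant precision below $1/5$.
\end{abstract}

\paragraph{Keywords:} Computational complexity; PPA; PPAD; fair division; dichotomy

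\section{Introduction}\label{sec:intro}

Papadimitriou~\cite{Pap} defined the classes \ppa\ and \ppad\ to capture search problems that have solutions because of a parity argument, on an undirected or a directed graph respectively. We have $\ppad\subseteq\ppa$, and the inclusion is strict relative to an oracle~\cite{BCEIP}. The first \ppa-complete problem with no circuit in its definition was \ch~\cite{FG18}. Here $n$ agents have measures on an interval, which must be divided into two shares, using at most $n$ cuts, so that each agent's values for the two shares differ by at most $\varepsilon$. The Hobby--Rice theorem~\cite{HR} guarantees a solution even for $\varepsilon=0$; see also~\cite{SS}.

The main theorem of Filos-Ratsikas and Goldberg~\cite{FG19} is that \ch\ is \ppa-complete for inverse-polynomial $\varepsilon$. From it they derived the \ppa-completeness of necklace splitting and of the discrete ham sandwich problem. Later papers strengthened the theorem in two respects: the precision $\varepsilon$ became larger, and the agents became simpler, as measured by the number of intervals (``blocks'') on which an agent's value is spread. Table~\ref{tab} shows this progress.

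\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
 & Precision & Blocks per agent\\
\hline
Filos-Ratsikas and Goldberg~\cite{FG19} & inverse-polynomial & polynomially many\\
Filos-Ratsikas et al.~\cite{FHSZ} & inverse-polynomial & 2\\
Deligkas et al.~\cite{DFHM} & any constant below $1/5$ & 3\\
Liu, Xing and Yan~\cite{LXY} & any constant below $1/3$ & 4\\
Liu, Xing and Yan~\cite{LXY} & strictly below $1/3$ & 5\\
\hline
Theorem~\ref{thm:two} & any constant below $1/5$ & 2\\
Theorem~\ref{thm:main} & strictly below $1/3$ & 3\\
\hline
\end{tabular}
\caption{\ppa-completeness results for \ch.}\label{tab}
\end{table}

The closest earlier work is that of Liu, Xing and Yan~\cite{LXY}. They prove that finding a division with discrepancy \emph{strictly} below $1/3$ is \ppa-complete, and that the problem falls into \ppad\ once equality is allowed. They ask whether the strict problem stays \ppa-hard with three or four blocks per agent. We show that it does with three, and that with two it is in \ppad. Thus neither the precision nor the number of blocks in Theorem~\ref{thm:main} can be improved unless $\ppa=\ppad$. The proofs identify the source of \ppa-hardness at the threshold: it needs agents whose value falls into three separated parts, each worth exactly one third.

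\medskip\noindent
\textbf{Further Related Work:}
Membership of \ch\ in \ppa, and \ppad-hardness for a small constant precision, were shown in~\cite{FFGZ}. Alon and Graur~\cite{AG} give efficient algorithms that use more cuts, or that guarantee each agent only an inverse-polynomial value for each share.

\section{Problems and Results}\label{sec:results}

\begin{definition}[Consensus Halving]
An instance consists of probability measures $\mu_1,\ldots,\mu_n$ on an interval. Their densities are step functions with rational breakpoints and heights, given in binary. A \emph{division} is a step function $f$ with values $\pm1$, and its \emph{cuts} are its sign changes. In $\varepsilon$-\ch, agent $i$ is \emph{satisfied} if $|\int f\,d\mu_i|\le\varepsilon$. In \sch, it is satisfied if $|\int f\,d\mu_i|<1/3$, that is, if both signs are worth more than $1/3$ to it. The task is to satisfy all agents with at most $n$ cuts.
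\end{definition}

A measure is \emph{$k$-block uniform} if it is the uniform distribution on a union of at most $k$ intervals.

\begin{theorem}\label{thm:main}
\sch\ is \ppa-complete for 3-block uniform measures. Hence so is $\varepsilon$-\ch, for every constant $0<\varepsilon<1/3$.
\end{theorem}

To see why three is the right number, we look at the connected components of the supports.

\begin{definition}[Profiles]
The \emph{islands} of an agent are the connected components of the closed support of its measure. Its \emph{profile} is the multiset of its values for its islands. A profile, or an agent with that profile, is \emph{tripartite} if the profile can be partitioned into three groups that each sum to $1/3$.
\end{definition}

\begin{theorem}\label{thm:dich}
Let $\Pi$ be any set of profiles, and consider \sch\ on instances in which every agent's profile belongs to $\Pi$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
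\item If some profile in $\Pi$ is tripartite, the problem is \ppa-complete. This holds even if all agents have that profile and are uniform on their supports.
\item Otherwise, the problem is in \ppad.
\end{enumerate}
\end{theorem}

If membership in $\Pi$ cannot be tested efficiently, we regard it as a promise. A single reduction proves (b) for all $\Pi$. A profile with one or two entries is never tripartite, which gives the converse to Theorem~\ref{thm:main}.

\begin{corollary}
\sch\ is in \ppad\ when the support of every agent is a union of at most two intervals, whatever the step-function densities on these intervals.
\end{corollary}

Two blocks are nevertheless enough for \ppa-hardness at a smaller constant.

\begin{theorem}\label{thm:two}
For every constant $0<\varepsilon<1/5$, $\varepsilon$-\ch\ is \ppa-complete for 2-block uniform measures.
\end{theorem}

Our hardness results persist with $n+n^{1-\delta}$ cuts, for any fixed $\delta>0$, by the following argument of~\cite{FHSZ}. Take $\lceil n_0^{1/\delta}\rceil$ disjoint copies of an instance with $n_0\geq2$ agents. There are fewer extra cuts than copies, so some copy receives at most $n_0$ cuts.

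\paragraph{Notation and terminology:}
We write $[n]=\{1,\ldots,n\}$ and $x_+=\max(x,0)$, and abbreviate the signs $\pm1$ to $\pm$. An interval \emph{contains} a sign if the division takes that sign on a subinterval of positive length. It is \emph{pure} if it contains only one sign. We write $J\equiv g$ to say that $J$ is pure with sign $g$.

\subsection{Overview of the proofs}

\subsubsection{Ideas from \cite{FG18,FG19,DFHM,LXY}}

The reductions of~\cite{FG18,FG19} simulate many copies of a Tucker labelling circuit. Each gate forces as many cuts as it has agents, so that few copies can be damaged. Deligkas et al.~\cite{DFHM} introduced the version of Tucker's lemma that lets this work at constant precision. In Section~\ref{sec:reduction} we follow this scheme, with the encoding and the collectors of~\cite{LXY}. It reduces the task to building a NAND gate.

The gate of~\cite{LXY} has two three-block agents that read the inputs, and whose other blocks are interleaved. A five-block agent then determines the output. We reuse the interleaved readers, and the method of counting cuts after deleting intervals that force one. For membership in \ppad, \cite{LXY} replaces signs by points on a circle, and removes unwanted fixed points by perturbing with powers of a small number. We use these two ideas as well.

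\subsubsection{Technical innovations}

If the five-block agent is replaced by a three-block agent, the output is no longer determined. We obtain a gate with two outputs, of which one may be wrong. However, placing copies of this gate \emph{inside its own output wires} doubles the number of outputs, while still at most one is wrong. It remains to turn a bundle of mostly correct wires into one correct wire, the task of the restoring organ in von Neumann's multiplexing~\cite{vN}. A single-block agent that covers the bundle does this. To force that agent's cut, we let the imperfect gates sense whether the cut is present.

For membership in \ppad, we take a complex polynomial $P$ of degree at most $n$ and consider the circle of divisions given by the signs of $\re(e^{-\ii\alpha}P)$. This is the setting of the centre transversal theorem~\cite{Dol,ZV}, in which $1/3$ arises because three half-planes cover the plane. We need only one good $\alpha$, so it is enough that each agent rejects few of them. If an agent rejects many, and these are balanced around the circle, then $\arg P$ modulo $\pi$ must concentrate on three separated arcs. A polynomial cannot move between such arcs quickly, so each island stays with one arc, and the agent is tripartite.

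\section{Building-blocks}\label{sec:blocks}

\subsection{Gadgets}

A \emph{wire} is an interval of length at least $2$. A \emph{gadget} consists of an interval and a set of agents, whose number is its \emph{size}. These agents value only that interval and some \emph{input wires} outside it. The \emph{output wires} are subintervals that none of the gadget's agents values, and their lengths can be chosen freely. The \emph{entrance sign} is the sign of the division just inside the gadget's left end.

Throughout this section, divisions are assumed to satisfy all agents of the gadget under discussion. Negating a division preserves this, so in proofs we may assume that the entrance sign is $+$.

\begin{definition}
A gadget of size $k$ is \emph{tight} if its interior must contain at least $k$ cuts, whatever happens on the input wires. It is \emph{intact} in a given division if its interior contains exactly $k$ cuts.
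\end{definition}

The simplest tight gadget is an \emph{inverter}: one agent, uniform on an interval of length $1$. Counting cuts gives the following.

\begin{observation}\label{obs:side}
Place tight gadgets side by side, allowing them to read one another's output wires. The result is tight. If it is intact, then every part is intact and there is no cut at a join. If in addition the parts have even size, they all have the same entrance sign.
\end{observation}

\begin{definition}\label{def:nand}
A \emph{NAND gate} is a tight gadget of even size, with input wires $X,Y$ and an output wire $O$, that behaves as follows. If it is intact with entrance sign $g$, and both inputs are pure, then $O\equiv-g$ when $X\equiv Y\equiv g$, and $O\equiv g$ otherwise.
\end{definition}

\subsection{A majority gadget with at most one wrong output}\label{sec:maj}

In this subsection and the next, ``satisfied'' refers to \sch. A \emph{triple} is an agent that is uniform on three disjoint intervals of length $1$. We use only one fact about a satisfied triple:
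\begin{equation}\label{eq:triple}
\text{no two of its three blocks are pure with the same sign.}
\end{equation}

The gadget $M_1$ has inputs $X,Y$ and outputs $Z_1,Z_2$. From left to right it consists of
\[
A_1\quad D_1\quad \ast\quad Z_1\quad \ast\quad B_1\quad D_2\quad \ast\quad A_2\quad \ast\quad Z_2\quad D_3\quad \ast\quad B_2,
\]
where each $\ast$ is an inverter and the $A_j,B_j,D_j$ have length $1$. There are three triples. The first values $A_1,A_2$ and a unit subinterval of $X$. The second values $B_1,B_2$ and a unit subinterval of $Y$. The third values $D_1,D_2,D_3$. So $M_1$ has size $8$.

The gadget $M_{d+1}$ is obtained from $M_1$ by replacing each of $Z_1,Z_2$ with a copy of $M_d$ that reads the same inputs $X,Y$. Its outputs are those of the two copies. Thus $M_d$ has even size and $2^d$ outputs.

\begin{lemma}\label{lem:maj}
$M_d$ is tight. Suppose that it is intact with entrance sign $g$.
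\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $X\equiv g$ or $Y\equiv g$, then all outputs are pure with sign $g$. The other input need not be pure.
\item If $X\equiv Y\equiv-g$, then all outputs are pure, and all but at most one have sign $-g$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{The case $d=1$.} Let $f$ be the division, with entrance sign $+$. Delete the five inverters, close the gaps, and negate $f$ on $Z_1$, $A_2$ and $B_2$. Call the result $h$. Each inverter has some number $j\ge1$ of cuts, counting those at its endpoints, and exactly one of its two neighbours is negated. So $h$ has a cut at the join exactly when $j$ is even. It follows that $h$ has at least five fewer cuts than $f$ has in the gadget. For the rest of this case, the signs of intervals inside the gadget refer to $h$.

By \eqref{eq:triple}, $A_1$ and $A_2$ are not pure with opposite signs, so they contain a common sign $u$. Likewise $B_1$ and $B_2$ contain a common sign $v$. If $u\ne v$, then $A_1,B_1,A_2,B_2$ contain $u,v,u,v$, and $h$ has at least three cuts. If $u=v$, then by \eqref{eq:triple} two of the $D_j$ contain $-u$. The $D_j$ lie in different gaps between $A_1,B_1,A_2,B_2$, so $h$ has at least four cuts. This proves tightness.

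If $M_1$ is intact, then $h$ has exactly three cuts, so $u\neq v$. Its four pieces $I_1,I_2,I_3,I_4$ have signs $+,-,+,-$, and they overlap $A_1,B_1,A_2,B_2$ respectively. Note that $f$ is positive on both outputs exactly when $Z_1\equiv-$ and $Z_2\equiv+$.
\begin{itemize}
\item Let $X\equiv+$. By \eqref{eq:triple}, $A_1$ contains $-$. So $I_2$ overlaps both $A_1$ and $B_1$, and covers $D_1$ and $Z_1$. As $D_1\equiv-$, the block $D_3$ contains $+$. So $I_3$ overlaps both $A_2$ and $D_3$, and covers $Z_2$.
\item Let $Y\equiv+$. Since $B_2$ was negated, it contains $+$. So $I_3$ covers $Z_2$ and $D_3$. Then $D_1$ contains $-$, and $I_2$ covers $Z_1$.
\item Let $X\equiv Y\equiv-$. Then $A_2$ contains $-$ and $B_1$ contains $+$. As they overlap $I_3$ and $I_2$ respectively, each has a cut in its interior. By \eqref{eq:triple}, so does one of the $D_j$. This accounts for all three cuts, so both outputs are pure. We have $Z_1\equiv-$ only if $D_1$ is cut, and $Z_2\equiv+$ only if $D_3$ is cut. These cannot both happen.
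\end{itemize}

\textbf{From $d$ to $d+1$.} Let $k$ be the size of $M_d$. Suppose that a copy of $M_d$ has $j\ge k$ interior cuts. Replace them by $j\bmod 2$ interior cuts, keeping the signs at the two ends. Since $k$ is even, this removes at least $k$ cuts. Doing so for both copies gives a division $f'$ that satisfies the agents of the outer $M_1$, and thus has at least $8$ cuts there. So $M_{d+1}$ is tight.

If $M_{d+1}$ is intact, then the outer $M_1$ is intact in $f'$. Under either hypothesis, $Z_1$ and $Z_2$ are pure in $f'$. So all the cuts in both copies were removed, and each copy had exactly $k$. The copies are therefore intact, and their entrance signs are the outputs of the outer $M_1$. In case (a) both entrance signs are $g$, and we apply (a) to both copies. In case (b), a copy with entrance sign $-g$ has all outputs $-g$, by (a). At most one copy has entrance sign $g$, and by (b) it has at most one output of sign $g$.
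\end{proof}

\subsection{A NAND gate with three blocks per agent}\label{sec:nand}

A \emph{voter} has input wires $T,X,Y$, and consists of $17$ copies of $M_4$ side by side. The first reads $X,Y$ and has outputs $W_1,\ldots,W_{16}$. For each $j\in[16]$, another copy reads $T,W_j$. The $256$ outputs of these last $16$ copies are the outputs of the voter. We give them equal lengths, large enough that together they occupy at least $15/16$ of the voter.

By Observation~\ref{obs:side} and Lemma~\ref{lem:maj}, a voter is tight and has even size. When it is intact with entrance sign $g$, the following hold.
\begin{enumerate}[label=(V\arabic*),nosep]
\item If any one of $T,X,Y$ is pure with sign $g$, then all outputs are pure with sign $g$.
\item If $T\equiv X\equiv Y\equiv-g$, then at least $15^2$ outputs are pure with sign $-g$.
\end{enumerate}

\begin{proposition}\label{prop:nand}
There is a NAND gate for \sch\ in which every agent is a triple or is uniform on one interval.
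\end{proposition}

\begin{proof}
From left to right, place a wire $T$, the output wire $O$, and $16$ identical voters that read $T,X,Y$. Add a \emph{tally agent}, uniform on the interval $V$ occupied by the voters. As this agent is satisfied, neither sign occupies $3/4$ or more of $V$. Let the entrance sign be $+$.

Suppose that there are no cuts beyond those that the voters require. Then $T\equiv+$, and all voters are intact with entrance sign $+$. By (V1), the sign $+$ occupies at least $15/16$ of $V$, which is impossible. So one further cut is needed, and the gadget is tight.

Now suppose that there is exactly one further cut, and that $X,Y$ are pure. Either this cut lies in the interior of $T\cup O$, or it lies at the left end of a voter, or one voter has a surplus cut.

\emph{Case 1: $X\equiv-$ or $Y\equiv-$.} If the further cut were in the interior of $T\cup O$, all voters would be intact with entrance sign $-$. By (V1), the sign $-$ would occupy at least $15/16$ of $V$. So the cut lies elsewhere, and $O\equiv+$.

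\emph{Case 2: $X\equiv Y\equiv+$.} Suppose that $T\equiv+$. At least $15$ voters are intact. Each of them has at least $15^2$ positive outputs, by (V1) if its entrance sign is $+$ and by (V2) if it is $-$. So $+$ occupies a fraction at least $(15/16)^4>3/4$ of $V$, which is impossible. Hence the further cut is in the interior of $T$, and $O\equiv-$.

Finally, append an inverter on the right to make the size even.
\end{proof}

\subsection{A NAND gate with two blocks per agent}

\begin{proposition}\label{prop:nand2}
For every constant $\varepsilon<1/5$, there is a NAND gate for $\varepsilon$-\ch\ with 2-block uniform agents.
\end{proposition}

\begin{proof}
We first build a \emph{repeater} on $[0,L+6]$, with input $X$ and output $[4,L+4]$. Its first agent is uniform on $[0,3]$ together with a subinterval of $X$ of length $2$. Its second agent is uniform on $[1,4]\cup[L+4,L+6]$. Each support has length $5$, so the integral of the division over each support lies in $(-1,1)$. In particular, no three units of a support have the same sign. Hence there is a cut $c\in(0,3)$ and a cut $c'\in(3,L+6)$, and the repeater is tight.

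Let it be intact with entrance sign $+$, and let $X\equiv x$. The first agent requires $|2c-3+2x|<1$. Let $\ell$ be the length of the second agent's support between $3$ and $c'$. The part of this support to the right of $3$ contributes $3-2\ell$ to its integral.
\begin{itemize}[nosep]
\item If $x=+$, then $c<1$ and $[1,3]$ contributes $-2$. This forces $\ell<1$, so $c'<4$.
\item If $x=-$, then $c>2$ and $[1,3]$ contributes a positive amount. This forces $\ell>1$, so $c'>L+4$.
\end{itemize}
In both cases the output is pure with sign $x$.

We now use the weights of the gate of~\cite{DFHM}. From left to right, place a repeater for each input, an interval $U$ of length $L$, the output wire $O$, and an interval $U'$ of length $2L$. Add an agent that is uniform on all of this except $O$. If $U\cup O\cup U'$ is pure, this agent's discrepancy is at least $(L-12)/(5L+12)$. We choose $L$ so that this exceeds $\varepsilon$, and the gadget is then tight.

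Let it be intact with entrance sign $+$ and pure inputs of signs $x,y$. The repeaters use four cuts, so the fifth goes from $+$ to $-$. If it lies in the closed interval $O$, the integral over the last agent's support is within $12$ of $L(x+y-1)$. The integral increases as the cut moves right. So the cut must lie to the left of $O$ when $x=y=+$, and to the right of $O$ otherwise. Appending an inverter makes the size even.
\end{proof}

\section{Reducing from \stucker\ to \ch}\label{sec:reduction}

\begin{definition}[Deligkas et al.~\cite{DFHM}]
An instance of \stucker\ is a circuit computing $\lambda:[8]^N\to\{\pm1\}^N$, where $N\geq2$, such that $\lambda(9-y_1,\ldots,9-y_N)=-\lambda(y)$ whenever some $y_i\in\{1,8\}$. A solution is a list of points, at pairwise $L_\infty$ distance at most $1$, whose labels take both signs in every coordinate.
\end{definition}

This problem is \ppa-complete, and any such list can be shortened to $N$ points in polynomial time~\cite{DFHM}. The next proposition is implicit in~\cite{LXY}. We include a proof for our notion of gate.

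\begin{proposition}\label{prop:red}
Consider \sch, or $\varepsilon$-\ch\ with $\varepsilon<1/3$. If the problem has a NAND gate, then it is \ppa-hard on instances made of copies of this gate and of agents that are uniform on one interval.
\end{proposition}

\begin{proof}
\textbf{Encoding.} Let $r=2N+1$. For an $N\times7r$ array $x$ of signs, let $a_i$ be the number of positive entries in row $i$, and define $y(x)\in[8]^N$ by $y(x)_i=\lceil1/2+a_i/r\rceil$. Since $r$ is odd, $y(-x)_i=9-y(x)_i$. Arrays that differ in at most $N$ entries give points at $L_\infty$ distance at most $1$. Put $\Lambda(x)=\lambda(y(x))$. A constant row gives a coordinate equal to $1$ or $8$, so
\begin{equation}\label{eq:anti}
\Lambda(-x)=-\Lambda(x)\quad\text{if $x$ has a constant row.}
\end{equation}
Take a polynomial-size NAND circuit for $\Lambda$, with $+$ representing true.

\textbf{Construction.} We use $K=10N$ copies of the circuit. The domain has three parts.
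\begin{itemize}[nosep]
\item The first has $N$ consecutive \emph{rows}. A row consists of $7r$ \emph{entries}, and an entry consists of $K$ adjacent wires, one for each copy.
\item The second has $K$ consecutive \emph{bodies}. Body $k$ consists of the gates of the circuit side by side, and takes its inputs from the wires of copy $k$.
\item The third has intervals $F_1,\ldots,F_N$. The interval $F_i$ consists of $K$ NAND gates of equal length, called \emph{collectors}. Both inputs of the $k$-th one are the $i$-th output of body $k$. Its output wire occupies at least $9/10$ of its length.
\end{itemize}
For each $i$, we add a \emph{feedback agent} that is uniform on $F_i$.

\textbf{Recovering a solution.} Take a solution, negated if necessary so that the first body has entrance sign $+$. All gates are tight, so there are at most $N$ cuts beyond those that the gates require. Call a copy \emph{good} if its input wires are pure and its body and collectors are intact. At least $9N$ copies are good.

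Let $x^k$ be the array read by a good copy $k$, and let $g_k$ be the entrance sign of its body. By Observation~\ref{obs:side} and Definition~\ref{def:nand}, the body outputs $g_k\Lambda(g_kx^k)$. This equals $\Lambda(x^k)$. Indeed, if every row has an interior cut, then no spare cut is left, so the whole second part is intact and $g_k=+$. Otherwise $x^k$ has a constant row, and \eqref{eq:anti} applies. A collector negates its input for either entrance sign, so the collectors of copy $k$ output $-\Lambda(x^k)$.

Two good copies differ on an entry only if that entry has an interior cut. Hence their points $y(x^k)$ are at distance at most $1$. If the labels of all good copies agreed in coordinate $i$, one sign would occupy at least $81/100$ of $F_i$, and the feedback agent would not be satisfied. So these points solve the \stucker\ instance.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main}, \ref{thm:dich}(a) and \ref{thm:two}]
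The problem $\varepsilon$-\ch\ is in \ppa~\cite{FFGZ}, and hence so is \sch. Theorems~\ref{thm:main} and~\ref{thm:two} now follow from Propositions~\ref{prop:nand}, \ref{prop:nand2} and~\ref{prop:red}.

For Theorem~\ref{thm:dich}(a), fix a tripartite profile and modify the agents used for Theorem~\ref{thm:main}. Each new agent is uniform on separated intervals whose lengths are proportional to the entries of the profile. For a triple, we put the three groups of intervals inside its three blocks, so that \eqref{eq:triple} still holds. For an inverter, a tally agent or a feedback agent, we put the intervals inside its block, covering at least $99/100$ of it. The only property of these last agents that we used is that no sign occupies $3/4$ or more of the block. Such a sign would now be worth at least $74/100>2/3$, so the property is retained.
\end{proof}

\section{Completing the Proof of Theorem~\ref{thm:dich}}\label{sec:ppad}

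It remains to prove part (b). Take an instance on $[0,1]$ with no tripartite agent. From the input's bit length we can compute a rational $\rho\in(0,1)$, of polynomial bit length, such that:
\begin{itemize}[nosep]
\item every non-zero density lies in $[\rho,1/\rho]$, and every island has length at least $\rho$;
\item an agent's value for a union of its islands either equals $1/3$ or differs from it by at least $\rho$.
\end{itemize}

\paragraph{Useful quantities:} We set
\[
q=6000n^2,\qquad \gamma=\frac1{100q^3},\qquad \beta=\frac{\gamma}{20q^2},\qquad s=\frac{\beta\rho}{10n},\qquad \eta=\frac{\rho s^{3n+1}}{20},
\]
and let $p$ be the least integer with $p\ge2/\beta$ and $p\equiv2\pmod4$. Then $p$ is polynomial in $n$, and $\eta$ has polynomial bit length.

\subsection{A circle-equivariant function $\Phi$}

For $z\in\C^{n+1}$ with $\|z\|_1=1$, let $P(t)=\sum_{j=0}^nz_jt^j$. For a \emph{direction} $\alpha\in\R/2\pi\Z$, let $P_\alpha(t)=\re(e^{-\ii\alpha}P(t))$. This is a real polynomial of degree at most $n$. If it is non-zero, its sign is a division with at most $n$ cuts.

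Let $m_z$ be the probability measure on directions that gives weight $|z_j|/p$ to $\arg z_j+2\pi l/p$, for each $j$ with $z_j\neq0$ and each $l\in[p]$. It is invariant under $\alpha\mapsto\alpha+\pi$. An arc of length $\ell$ has mass at most $\ell/(2\pi)+1/p$, so
\begin{equation}\label{eq:spread}
\text{every arc of length $\ell\ge\beta$ has mass at most $\ell$.}
\end{equation}
Let $\varphi$ be the continuous function that equals $1$ on $[0,1/3+\eta/2]$, equals $0$ on $[1/3+\eta,1]$, and is linear in between. For each agent $i$, define a measure $m_{z,i}\le m_z$ and a number $\Phi_i(z)\in\C$ by
\[
dm_{z,i}(\alpha)=\varphi\bigl(\mu_i\{t:P_\alpha(t)\ge0\}\bigr)\,dm_z(\alpha),\qquad \Phi_i(z)=\int e^{\ii\alpha}\,dm_{z,i}(\alpha).
\]

Call a function that depends on an input instance \emph{efficient} if, for every $k$, it can be evaluated at rational points to within $2^{-k}$ in polynomial time, and it varies by at most $2^{-k}$ between points at distance $2^{-\mathrm{poly}}$. The polynomials are in $k$ and the input size.

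\begin{lemma}
The function $\Phi$ is efficient. It satisfies $\|\Phi\|_\infty\le1$, and $\Phi(\omega z)=\omega\Phi(z)$ whenever $|\omega|=1$.
\end{lemma}

\begin{proof}
The bound is clear. Multiplying $z$ by $\omega$ rotates the atoms of $m_z$ by $\arg\omega$ and leaves the associated real polynomials unchanged. This gives the last identity.

Let $R$ be a real polynomial of degree at most $n$, with a coefficient of absolute value at least $\kappa>0$. Suppose that $\{t\in[0,1]:|R(t)|\le\delta\}$ has length $\ell>0$. Then this set contains $n+1$ points spaced at least $\ell/n$ apart. Lagrange interpolation at these points gives $\kappa\le(n+1)\delta(2n/\ell)^n$, that is,
\begin{equation}\label{eq:sub}
\ell\le2n\bigl((n+1)\delta/\kappa\bigr)^{1/n}.
\end{equation}
Perturbing $R$ uniformly by at most $\delta$ changes $\mu_i\{R\ge0\}$ by at most $\ell/\rho$.

At the atom indexed by $(j,l)$, the coefficient of $t^j$ in $P_\alpha$ is $|z_j|\cos(2\pi l/p)$. Its absolute value is at least $|z_j|/p$, because $p\equiv2\pmod 4$. For any $\theta>0$, the atoms with $|z_j|\le\theta$ contribute at most $(n+1)\theta$ to $\Phi_i$. For the others, $e^{\ii\arg z_j}$ is $O(1/\theta)$-Lipschitz in $z$, and \eqref{eq:sub} applies with $\kappa=\theta/p$. This gives the required continuity. It also shows that we can evaluate $\Phi$ by rounding the coefficients of each $P_\alpha$ and approximating its real roots.
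\end{proof}

The following general fact is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:circle}
Let $\Phi:\{z\in\C^{n+1}:\|z\|_1=1\}\to\C^n$ be efficient, with $\|\Phi\|_\infty\le1$ and $\Phi(\omega z)=\omega\Phi(z)$ for $|\omega|=1$. Given a rational $\xi\in(0,1)$, finding a non-zero rational vector $z$ with $\|\Phi(z/\|z\|_1)\|_\infty\le\xi$ is in \ppad.
\end{lemma}

\subsection{Agents that reject many directions are tripartite}

Fix $z$ and an agent $i$, and write $\mu=\mu_i$ and $m=m_{z,i}$. Call a direction $\alpha$ \emph{light} if $\mu\{P_\alpha\ge0\}\le1/3+\eta$. Every atom of $m$ is light. We say that a set of directions \emph{surrounds} if $0$ is in the convex hull of the points $e^{\ii\alpha}$.

\begin{definition}
A \emph{fork} consists of three closed arcs $[\alpha_k,\alpha_k']$, $k=1,2,3$, with light endpoints and lengths between $\beta$ and $\gamma$. The arcs must be pairwise disjoint modulo $\pi$, and every choice of one endpoint from each arc must surround.
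\end{definition}

\begin{lemma}\label{lem:fork}
If $|\Phi_i(z)|\le1/q$ and $m$ has total mass at least $1/(4n)$, then there is a fork.
\end{lemma}

\begin{proof}
Partition the circle into $q$ equal arcs, and call one \emph{heavy} if its $m$-mass is at least $1/q^2$. The other arcs have total mass at most $1/q$.

We claim that any choice of one direction from each heavy arc surrounds. Otherwise there is an $a$ with $\cos(\alpha-a)>0$ for all the chosen $\alpha$. Then $\cos(\alpha-a)\ge-2\pi/q$ throughout the heavy arcs, so the negative part of this function has $m$-integral at most $8/q$. Since $|\Phi_i(z)|\le1/q$, we get $\int|\cos(\alpha-a)|\,dm\le17/q$. On the other hand, remove the two arcs of length $1/(16n)$ centred at $a\pm\pi/2$. By \eqref{eq:spread}, mass at least $1/(8n)$ remains, and there $|\cos(\alpha-a)|\ge1/(40n)$. So the integral is at least $1/(320n^2)>17/q$, a contradiction.

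Now go through the heavy arcs, selecting two atoms $\alpha,\alpha'$ in each, as follows. Discard the directions that lie within $4\gamma$, modulo $\pi$, of an $\alpha$ selected earlier. By \eqref{eq:spread}, this removes mass at most $16q\gamma<1/(2q^2)$. The circle is covered by at most $7/\gamma$ arcs of length $\gamma$. So one of these carries mass at least $\gamma/(14q^2)>\beta$ from what remains of the heavy arc. By \eqref{eq:spread} again, this mass includes two atoms $\alpha,\alpha'$ whose distance is between $\beta$ and $\gamma$.

The selected arcs $[\alpha,\alpha']$ are pairwise disjoint modulo $\pi$. By the claim and Carath\'eodory's theorem, three of the $\alpha$ surround. Moving these three directions within their arcs never makes two of them equal or opposite. So $0$ never meets the boundary of their triangle, and they continue to surround.
\end{proof}

\begin{lemma}\label{lem:tri}
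If there is a fork, then the agent is tripartite.
\end{lemma}

\begin{proof}
Let $\psi(t)=\arg P(t)\in\R/\pi\Z$, which is defined away from the finitely many zeros of $P$. Let $W_k\subset\R/\pi\Z$ be the open arc $(\alpha_k,\alpha_k')+\pi/2$. The closures of $W_1,W_2,W_3$ are disjoint, and the complement of $W_1\cup W_2\cup W_3$ consists of three closed arcs $S_1,S_2,S_3$.

\textbf{Step 1: the distribution of $\psi$.} We show that for each $k$,
\begin{equation}\label{eq:mass}
\mu\{\psi\in W_k\}\le6\eta\qquad\text{and}\qquad\mu\{\psi\in S_k\}\le1/3+4\eta.
\end{equation}
Let $\nu$ be the image of $\mu$ under $P$, and let $H(\alpha)=\{\zeta\in\C:\re(e^{-\ii\alpha}\zeta)\ge0\}$. If three light directions surround, their half-planes cover $\C$ and each has $\nu$-mass at most $1/3+\eta$. So the points covered more than once have mass at most $3\eta$.

A point whose argument modulo $\pi$ is in $W_1$ lies in exactly one of $H(\alpha_1)$ and $H(\alpha_1')$. Both $(\alpha_1,\alpha_2,\alpha_3)$ and $(\alpha_1',\alpha_2,\alpha_3)$ give covers, so the point also lies in $H(\alpha_2)\cup H(\alpha_3)$. It is therefore covered twice in one of these two covers. This gives the first bound for $W_1$, and $W_2,W_3$ are symmetric.

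The boundary lines of $H(\alpha_1),H(\alpha_2),H(\alpha_3)$ divide the plane into six sectors. The points whose argument modulo $\pi$ is in $S_k$ lie in two opposite closed sectors. The interior of one of them is covered once, and has mass at most $1/3+\eta$. All other points of the two sectors are covered more than once. This gives the second bound.

\textbf{Step 2: a Lipschitz approximation.} Let $x_j+\ii y_j$ be the roots of $P$, with multiplicity. There are at most $n$ of them, so for some $\sigma\in\{1,s^3,\ldots,s^{3n}\}$ no $|y_j|$ lies in $(\sigma s^3,\sigma)$. Delete from $P$ the monic linear factors with $|y_j|\le\sigma s^3$, and let $\tilde\psi$ be the argument modulo $\pi$ of what remains. The argument of each remaining factor has derivative at most $1/\sigma$ in absolute value. So $\tilde\psi$ is $(n/\sigma)$-Lipschitz on $\R$.

Let $E$ be the set of points within $\sigma s^2$ of some $x_j$. Its length is at most $2n\sigma s^2$. Outside $E$, each deleted factor has argument within $s$ of $0$ modulo $\pi$. Thus, outside $E$, the functions $\psi$ and $\tilde\psi$ differ by at most $ns\le\beta/10$.

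\textbf{Step 3: grouping the islands.} Suppose that at some point of an island, $\tilde\psi$ equals the midpoint of $W_k$. As $\sigma s\le\rho$, this point lies in a subinterval $J$ of the island of length $\sigma s$. On $J\setminus E$, the function $\psi$ stays within $\beta/5$ of the midpoint, and hence in $W_k$. But
\[
\mu(J\setminus E)\ge\rho\sigma s(1-2ns)\ge\tfrac45\rho s^{3n+1}=16\eta,
\]
contrary to \eqref{eq:mass}.

So on each island, the continuous function $\tilde\psi$ avoids the three midpoints. It therefore stays in one of the three open arcs between them. Put the island in group $k$ if this arc is the one containing $S_k$. On the islands of group $k$, outside $E$, we have $\psi\in S_k\cup W_1\cup W_2\cup W_3$. By \eqref{eq:mass}, the value of the group is at most
\[
1/3+22\eta+2ns^2/\rho<1/3+\rho.
\]
By the choice of $\rho$, it is at most $1/3$. The three values sum to $1$, so each equals $1/3$.
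\end{proof}

\subsection{How to compute a division from an approximate zero of $\Phi$}

Apply Lemma~\ref{lem:circle} with $\xi=1/q$, and let $z$ be the resulting vector, normalised. No agent is tripartite, so by Lemmas~\ref{lem:fork} and~\ref{lem:tri}, every $m_{z,i}$ has total mass below $1/(4n)$.

Call $\alpha$ \emph{rejected} if $\mu_i\{P_\alpha\ge0\}\le1/3+\eta/2$ for some $i$. The rejected directions have $m_z$-mass below $1/4$. As $m_z$ is invariant under a half-turn, it has an atom $\alpha$ such that neither $\alpha$ nor $\alpha+\pi$ is rejected. The polynomial $P_\alpha$ is non-zero, as we saw for every atom. Its sign is a division with at most $n$ cuts, in which every agent values both signs at more than $1/3+\eta/2$.

There are at most $(n+1)p$ atoms. For each one, we round the coefficients of $P_\alpha$, approximate the points where the sign changes, and test the resulting rational division exactly. Each non-zero $|z_j|$ is at least $2^{-\mathrm{poly}}$. So by \eqref{eq:sub}, polynomially many bits suffice to keep all errors in value below $\eta/4$, and one of the tests succeeds. This proves Theorem~\ref{thm:dich}(b).\qed

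\section{Further work}

Our classification is complete at the threshold, but not for each constant $\varepsilon$ below it. There, profiles alone cannot determine the complexity. Mixing a little of the uniform measure into every agent of Theorem~\ref{thm:main} leaves each agent with one island, and preserves hardness for any constant $\varepsilon<1/3$. For 2-block uniform measures, we have not determined the complexity when $1/5\le\varepsilon<1/3$. Section~\ref{sec:ppad} improves on $1/3$ only by an exponentially small margin.

We also leave open whether the problems of Theorem~\ref{thm:dich}(b) can be \ppad-hard, and the related question of~\cite{LXY} of whether $\frac13$-\ch\ can be solved in polynomial time.

\appendix
\section{Approximate zeros of circle-equivariant functions}\label{app}

We use the following form of a result of Etessami and Yannakakis~\cite[Proposition~2.2]{EY}. Given an efficient self-map of a cube and a number $\delta>0$ in binary, finding a point that is moved by at most $\delta$ is in \ppad. (Their statement assumes exact evaluation, which one obtains by interpolating rounded values on a fine grid.) The same holds for a product of discs, by composing with the nearest-point projection.

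\begin{proof}[Proof of Lemma~\ref{lem:circle}]
Write $e(a)=e^{2\pi\ii a}$, and extend $\Phi$ to non-zero vectors by $\Phi(z)=\Phi(z/\|z\|_1)$. For $a,b\in\R^n$, put $r=b-a$ and define $z=z(a,b)$ by
\[
z_j=(r_j-1/2)_+\,e(a_j)\quad(j\in[n]),\qquad z_0=\Bigl(1/4-\max_{j\in[n]}|z_j|\Bigr)_+ .
\]
Then $\|z\|_1\ge1/4$. Let $\mathbb D$ be the closed unit disc. For $w\in\mathbb D^n$ with $w_j=r_je(a_j)$ and $r_j\geq0$, the vector $z$ depends only on $w$, and we set $F(w)=\Phi(z)$. We will construct a self-map of $\mathbb D^n$ whose approximate fixed points are approximate zeros of $F$.

\textbf{A piecewise-linear approximation.} Let $\Psi_j(a,b)=\Phi_j(e(-a_j)z)=e(-a_j)\Phi_j(z)$. Take a large integer $M\ge100$ of polynomial bit length. At points of the grid $(\Z/M)^{2n}$, let $\widehat\Psi_j$ approximate $\Psi_j$ to within $\xi/8$, with real and imaginary parts in $\Z/M$. We compute it deterministically from the exact polar coordinates of the vector $e(-a_j)z$, with angles reduced modulo $1$ and with angle $0$ for zero entries. Thus $\widehat\Psi_j$ depends only on that vector. Define
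\[
\widetilde\Psi_j(a,b)=\int_0^1\widehat\Psi_j\Bigl(\frac{\lfloor Ma+u\mathbf1\rfloor}{M},\frac{\lfloor Mb+u\mathbf1\rfloor}{M}\Bigr)\,du .
\]
This is the piecewise-linear interpolation on the standard (Freudenthal) triangulation of the grid. For $M$ large enough, $|\widetilde\Psi_j-\Psi_j|\le\xi/4$ whenever $r\in[0,1]^n$. The function $\widetilde\Psi_j$ is unchanged when $1$ is added to both $a_k$ and $b_k$. The rounding changes each $r_k$ by less than $1/M$, which gives two further properties.
\begin{enumerate}[label=(\roman*)]
\item If $k\ne j$, then on the region $r_k\le1/3$, the function $\widetilde\Psi_j$ does not depend on $a_k,b_k$. Indeed, $z_k=0$ at all the grid points involved.
\item On the region where some $r_k\ge7/8$, it is unchanged when the same real number is added to all $2n$ coordinates. Indeed, $z_0=0$ at all the grid points involved, so the integrand has period $1$ in $u$.
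\end{enumerate}

\textbf{The self-map.} Let $B=M(2n)!\,(3M)^{2n}$, $t=\xi/(8B)$ and $\delta=t^{2n}/(24nB)$. With $\chi_j=\min(1,4r_j)$, define
\[
G_j(w)=\chi_j\,e(a_j)\bigl(\widetilde\Psi_j(a,b)-t^{2j}-\ii\,t^{2j-1}\bigr)+(1-\chi_j)F_j(w).
\]
This is well defined and efficient. Near $w_k=0$, where the angle $a_k$ is unstable, this follows from (i) for $j\ne k$, and from the factor $\chi_k\le4r_k$ for $j=k$. Also $|G_j-F_j|\le\xi/2$, so $|G_j|\le2$.

Let $w'_j$ be the point of $\mathbb D$ nearest to $w_j+G_j(w)$. In \ppad\ we can find $w$ with $|w_j'-w_j|\le\delta$ for all $j$. Call $j$ \emph{free} if $w_j+G_j(w)\in\mathbb D$, and \emph{pinned} otherwise. If $j$ is free, then $|G_j(w)|\le\delta$. If $j$ is pinned, then $|w_j'|=1$ and $w_j+G_j(w)=cw_j'$ for some $1<c\le3$. In that case $|r_j-1|\le\delta$ and $|\im(e(-a_j)G_j(w))|\le3\delta$.

\textbf{No index is pinned.} Suppose that some index is pinned, and let $J=\{j:r_j\ge1/4\}$. For each $j\in J$, the following two equations hold at $(a,b)$, with error at most $3\delta$:
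\[
\im\widetilde\Psi_j=t^{2j-1},\qquad\text{and}\qquad
\begin{cases}\re\widetilde\Psi_j=t^{2j}&\text{if $j$ is free,}\\ b_j-a_j-1=0&\text{if $j$ is pinned.}\end{cases}
\]
Take a full-dimensional simplex of the triangulation that contains $(a,b)$. On it, the $2|J|$ left-hand sides are affine functions. Their linear coefficients are integers of absolute value at most $3M$, and their constant terms lie in $\Z/M$.

Each $r_k$ varies by at most $2/M$ on the simplex. So by (i), the linear parts involve only the $2|J|$ variables $a_j,b_j$ with $j\in J$. By (ii), they vanish on the all-ones vector. They are therefore linearly dependent. By Cramer's rule, after scaling by $M$, some non-trivial integer combination of the left-hand sides, with coefficients at most $B$ in absolute value, is an integer constant. The forms $b_j-a_j$ are independent, so this combination involves an equation whose right-hand side is a power of $t$.

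We obtain integers $c_0,\ldots,c_{2n}$, not all zero, with $|c_l|\le B$ for $l\ge1$, such that
\[
\Bigl|\sum_{l=0}^{2n}c_lt^l\Bigr|\le6nB\delta=t^{2n}/4 .
\]
But $Bt/(1-t)<1/2$, so the first non-zero term dominates, and the sum has absolute value at least $t^{2n}/2$. This is a contradiction.

Hence all indices are free, and $\|F(w)\|_\infty\le\xi/2+\delta\le3\xi/4$. A sufficiently accurate rational approximation of $z$ is the required output.
\end{proof}

\end{document}
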